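\documentclass[12pt,leqno,oneside]{amsart}

\usepackage{mathrsfs}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\meq}{\mu_{\rm eq}}

\begin{document}

\title[A short proof of sharp mass equidistribution]
{A short proof of sharp mass equidistribution for random
holomorphic sections of big line bundles}
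\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bayraktar and Bojnik determined the exact moment conditions under
which the masses of random holomorphic sections of a big line bundle
equidistribute, in probability and almost surely. We give a short
proof of their theorem by treating the square root of a mass
statistic as a norm of the coefficient vector. A single truncation
then handles both modes of convergence in every dimension. The proof
also shows that, however the different degrees are coupled, the mass
measures equidistribute almost surely if and only if their total
masses tend to one almost surely.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

The squared pointwise norm of a holomorphic section is the density of
a measure, called its mass. For random sections of high powers of a
line bundle, the normalized mass is expected to approach the
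equilibrium measure of pluripotential theory. Results of this kind for
unitarily invariant ensembles are due to Shiffman--Zelditch \cite{SZ}
and Zelditch \cite{Zelditch}. Bayraktar \cite{Bayraktar} treated
sub-Gaussian coefficients by means of the Hanson--Wright inequality.
Recently, Bayraktar and Bojnik \cite[Theorem~1.1]{BB} found necessary
and sufficient conditions on the coefficient law, for big line bundles
with continuous metrics. The purpose of this note is to give a simpler
proof of that theorem in its full generality. The further results of
\cite{BB}, on zeros and on fluctuations, are not considered here.

\subsection{Random sections and their masses}

Throughout, $(L,h)$ is a big holomorphic line bundle with a continuous
Hermitian metric over a compact connected complex manifold $X$ of
dimension $n\geq1$. We fix a probability measure $\mu$ whose support
$K$ is non-pluripolar and which is Bernstein--Markov for $(K,h)$. The
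equilibrium measure of $(K,h)$ is denoted by $\meq$; see
Section~\ref{S:Geometry} for the definitions. Bigness gives constants
$c,C>0$ with
\begin{equation}\label{e:dimension}
ck^n\leq N_k:=\dim H^0(X,L^k)\leq Ck^n
\end{equation}
for all large $k$, and only such $k$ are considered. In each degree we
choose an arbitrary deterministic basis $S_{1,k},\ldots,S_{N_k,k}$ of
$H^0(X,L^k)$ that is orthonormal in $L^2(\mu,h^k)$.

The coefficient law is that of a complex random variable $\xi$ with
$\E\xi=0$ and $\P(\xi\neq0)>0$. The \emph{rows}
$\xi_k=(\xi_{1,k},\ldots,\xi_{N_k,k})^T$ are random vectors on a
common probability space, and each consists of independent copies of
$\xi$. Different rows may depend on one another in any way. Put
\[
s_k=\sum_{j=1}^{N_k}\xi_{j,k}S_{j,k},\qquad
\cM_{s_k}=\frac{|s_k|_{h^k}^2}{N_k}\,d\mu,\qquad
r_k=\cM_{s_k}(K)=\frac1{N_k}\sum_{j=1}^{N_k}|\xi_{j,k}|^2.
\]
The self-normalized mass is $\widehat{\cM}_{s_k}=\cM_{s_k}/r_k$, taken
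to be $\mu$ if $r_k=0$. We abbreviate $\int_Kf\,d\nu$ to $\nu(f)$.
Convergence of measures always means weak convergence.

\subsection{The sharp moment conditions}

\begin{Theorem}[Bayraktar--Bojnik]\label{T:main}
In the setting just described:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\cM_{s_k}\to\meq$ in probability if and only if $\E|\xi|^2=1$.
\item If $\E|\xi|^2=1$ and $\E|\xi|^{2+2/n}<\infty$, then
$\cM_{s_k}\to\meq$ almost surely. The converse holds when the rows are
pairwise independent.
\end{enumerate}
Under the moment conditions of either part,
$\widehat{\cM}_{s_k}\to\meq$ in the same sense.
\end{Theorem}

The proof in \cite{BB}, the only earlier one known to us, splits the
quadratic form $\cM_{s_k}(f)$ into diagonal and off-diagonal parts.
The diagonal part is truncated and recentered, once for each mode of
convergence. The almost-sure statement is then obtained from second
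moments if $n>1$, and from fourth moments and a decoupling argument if
$n=1$; see \cite[Section~3 and Appendix~A]{BB}.

Our starting point is that test functions with $1\leq f\leq2$ suffice.
For these, $(N_k\cM_{s_k}(f))^{1/2}$ is a norm of $\xi_k$ that agrees
with the Euclidean norm up to a factor $\sqrt2$. We delete the
coefficients with $|\xi_{j,k}|^2>N_kk^{-1/5}$. The norm of what
remains is concentrated, and by the triangle inequality the error is
controlled by the mass that was deleted. That mass tends to zero in
mean, which gives the convergence in~(i). Under the higher moment
condition it eventually comes from at most one coefficient, of size
$o(\sqrt{N_k})$, which gives the convergence in~(ii). There is no
splitting of the form, no recentering, no decoupling, and no
distinction between dimensions.

The only geometric inputs are \eqref{e:dimension} and the convergence
of Bergman measures \cite{BBWN}, exactly as in \cite{BB}. From
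probability we quote the Borel--Cantelli lemmas and the strong law of
large numbers. The concentration estimate is proved from scratch, and
the complete convergence theorems of Hsu--Robbins \cite{HR} and Gut
\cite{Gut} are not needed.

The individual tools are not new. Truncating so that at most one
summand is lost is the device of Erd\H{o}s's proof of the Hsu--Robbins
theorem \cite{Erdos}. Our concentration estimate, Lemma~\ref{L:norm},
is a weak form of Talagrand's inequality for convex Lipschitz functions
\cite{Talagrand}, which has been combined with truncation before, for
instance by Klochkov--Zhivotovskiy \cite{KZ}. We prove it by applying
a variance inequality to powers of a function, a method used by
Aida--Stroock \cite{AS}; see \cite{BBLM} for much more general moment
bounds. For the converse in (ii) we follow \cite{BB}, shortening the
argument by applying the Borel--Cantelli lemma to individual
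coefficients instead of row maxima.

\medskip
\noindent\textbf{Organization.}
Section~\ref{S:Geometry} states the geometric input and expresses mass
statistics as norms. Theorem~\ref{T:main} is proved in
Section~\ref{S:Mass}, which ends with a criterion valid for every
coupling of the rows. Appendix~\ref{S:norm} contains the proof of the
concentration estimate.

\section{Bergman measures and Toeplitz matrices}\label{S:Geometry}

\subsection{Convergence of Bergman measures}

Write $h=h_0e^{-\phi}$ with $h_0$ smooth, and let $\theta=c_1(L,h_0)$.
Let $P_K\phi$ be the upper semicontinuous regularization of the
supremum of all $\theta$-plurisubharmonic functions that are at most
$\phi$ on $K$. Then $\meq$ is the non-pluripolar product
$\vol(L)^{-1}\langle(\theta+dd^cP_K\phi)^n\rangle$, a probability
measure on $K$. The Bernstein--Markov condition asks that for each
$\varepsilon>0$ there be a constant $C_\varepsilon$ with
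\[
\sup_K|s|_{h^k}\leq C_\varepsilon e^{\varepsilon k}\|s\|_{L^2(\mu,h^k)},
\qquad s\in H^0(X,L^k),\quad k\geq1.
\]
For these notions and for \eqref{e:dimension}, see the introduction of
\cite{BBWN}. The definitions enter only through the following result.

\begin{Theorem}[{Berman--Boucksom--Witt Nystr\"om
\cite[Theorem~B]{BBWN}}]\label{T:Bergman}
As $k\to\infty$,
\[
\frac1{N_k}\sum_{j=1}^{N_k}|S_{j,k}|_{h^k}^2\,d\mu\longrightarrow\meq.
\]
\end{Theorem}

\subsection{Mass statistics as norms}\label{S:test}

Let $\cF=\{f\in\mathcal C^0(K,\R):1\leq f\leq2\}$, and let $(f_\ell)$
be a dense sequence in $\cF$ containing the constant $1$. Since $\cF$
is a ball in $\mathcal C^0(K,\R)$, the $f_\ell$ span a dense subspace.
Hence
$\sum_\ell2^{-\ell}\min\{1,|\nu(f_\ell)-\nu'(f_\ell)|\}$
metrizes the weak topology on finite positive measures on $K$. To
prove that $\cM_{s_k}\to\meq$ in probability or almost surely, it is
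therefore enough to prove that $\cM_{s_k}(f)\to\meq(f)$ in the same
sense for each fixed $f\in\cF$.

The Toeplitz matrix $A_k(f)$ is the Hermitian matrix determined by
\[
x^*A_k(f)x=\int_Kf\,\Bigl|\sum_jx_jS_{j,k}\Bigr|_{h^k}^2\,d\mu,
\qquad x\in\C^{N_k}.
\]
We write $\|x\|$ for the Euclidean norm and
$\|x\|_A=(x^*Ax)^{1/2}$ for the norm defined by a positive definite
matrix $A$. Orthonormality means that $A_k(1)=I$. Thus, for $f\in\cF$,
\begin{equation}\label{e:norm}
I\leq A_k(f)\leq2I,\qquad
\cM_{s_k}(f)^{1/2}=N_k^{-1/2}\|\xi_k\|_{A_k(f)}.
\end{equation}
If $\E|\xi|^2=1$, then
$\E(\overline{\xi_{i,k}}\,\xi_{j,k})=\delta_{ij}$, and
Theorem~\ref{T:Bergman} gives
\begin{equation}\label{e:mean}
\E\cM_{s_k}(f)=\frac{\Tr A_k(f)}{N_k}\longrightarrow\meq(f).
\end{equation}

\section{Mass equidistribution}\label{S:Mass}

\subsection{Truncated sections}

The following estimate is proved in Appendix~\ref{S:norm}. It does not
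require the coordinates to be centered.

\begin{Lemma}[Concentration of a norm]\label{L:norm}
Let $A$ be a Hermitian $N\times N$ matrix with $I\leq A\leq2I$, and let
$\eta$ be a random vector in $\C^N$ with independent coordinates of
modulus at most $R>0$. For every integer $m\geq1$,
\[
\E\bigl(\|\eta\|_A-\E\|\eta\|_A\bigr)^{2m}\leq C_mR^{2m},
\]
where $C_m$ depends only on $m$.
\end{Lemma}

Define $R_k>0$, the truncated rows $\eta_k$ and the truncated sections
$t_k$ by
\[
R_k^2=N_kk^{-1/5},\qquad
\eta_{j,k}=\xi_{j,k}\1_{\{|\xi_{j,k}|\leq R_k\}},\qquad
t_k=\sum_j\eta_{j,k}S_{j,k}.
\]
By \eqref{e:dimension}, $R_k\to\infty$. The deleted mass is
\[
\rho_k:=\frac{\|\xi_k-\eta_k\|^2}{N_k}
=\frac1{N_k}\sum_j|\xi_{j,k}|^2\1_{\{|\xi_{j,k}|>R_k\}}.
\]
Formula \eqref{e:norm} holds equally for $t_k$ and $\eta_k$, so the
triangle inequality yields
\begin{equation}\label{e:triangle}
\bigl|\cM_{s_k}(f)^{1/2}-\cM_{t_k}(f)^{1/2}\bigr|\leq(2\rho_k)^{1/2},
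\qquad f\in\cF.
\end{equation}

\begin{Proposition}\label{P:truncated}
If $\E|\xi|^2=1$, then $\E\rho_k\to0$, and $\cM_{t_k}(f)\to\meq(f)$
almost surely for each $f\in\cF$.
\end{Proposition}

\begin{proof}
By dominated convergence,
$\E\rho_k=\E\bigl(|\xi|^2\1_{\{|\xi|>R_k\}}\bigr)\to0$.
Let $Y_k=\cM_{t_k}(f)^{1/2}$. Lemma~\ref{L:norm} with $m=6$ gives
\[
\E(Y_k-\E Y_k)^{12}\leq C_6(R_k^2/N_k)^6=C_6k^{-6/5}.
\]
These bounds are summable, so $Y_k-\E Y_k\to0$ almost surely and in
$L^2(\P)$. To locate $\E Y_k$, use the triangle inequality in
$L^2(\P)$ and \eqref{e:triangle}:
\begin{align*}
\bigl|\bigl(\E\cM_{s_k}(f)\bigr)^{1/2}-\E Y_k\bigr|
&\leq\bigl\|\cM_{s_k}(f)^{1/2}-\E Y_k\bigr\|_{L^2(\P)}\\
&\leq(2\E\rho_k)^{1/2}+\|Y_k-\E Y_k\|_{L^2(\P)}\longrightarrow0.
\end{align*}
By \eqref{e:mean}, $\E Y_k\to\meq(f)^{1/2}$. Hence $Y_k^2\to\meq(f)$
almost surely.
\end{proof}

Combining the proposition with \eqref{e:triangle} and
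Section~\ref{S:test}, we obtain, when $\E|\xi|^2=1$,
\begin{equation}\label{e:reduction}
\rho_k\to0\quad\Longrightarrow\quad
\cM_{s_k}\to\meq\ \text{ and }\ \widehat{\cM}_{s_k}\to\meq,
\end{equation}
where the limits are either all in probability or all almost sure. The
last limit follows from the one before it on dividing by
$r_k=\cM_{s_k}(1)\to1$.

\subsection{Convergence in probability}

\begin{proof}[Proof of Theorem~\ref{T:main}\textup{(i)}]
\emph{Sufficiency.}
Since $\E\rho_k\to0$, we have $\rho_k\to0$ in probability, and
\eqref{e:reduction} applies.

\smallskip\noindent
\emph{Necessity.}
If $\cM_{s_k}\to\meq$ in probability, then $r_k\to1$ in probability.
Now $r_k$ has the same law as the average of the first $N_k$ terms of a
sequence of independent copies of $|\xi|^2$. By the strong law for
nonnegative variables, these averages tend almost surely to
$\E|\xi|^2\in[0,\infty]$. Hence $\E|\xi|^2=1$.
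\end{proof}

\subsection{Almost-sure convergence}

Both directions use the same series test, which also appears in
\cite{BB}: for each $a>0$,
\begin{equation}\label{e:series}
\sum_kN_k\,\P(|\xi|^2>aN_k)<\infty
\quad\Longleftrightarrow\quad\E|\xi|^{2+2/n}<\infty.
\end{equation}
Indeed, the series equals $\E\,g(|\xi|^2/a)$, where
$g(t)=\sum_{k:N_k<t}N_k$. By \eqref{e:dimension}, this sum includes
every degree with $k<(t/C)^{1/n}$ and only degrees with
$k<(t/c)^{1/n}$, and its terms are comparable to $k^n$. So $g$ is
locally bounded and $g(t)\asymp t^{1+1/n}$ as $t\to\infty$, which
proves \eqref{e:series}.

\begin{proof}[Proof of Theorem~\ref{T:main}\textup{(ii)}]
\emph{Sufficiency.}
By Markov's inequality, \eqref{e:dimension} and $1+1/n\leq2$,
\[
N_k\,\P(|\xi|>R_k)
\leq N_k^{-1/n}k^{(1+1/n)/5}\,\E|\xi|^{2+2/n}=O(k^{-3/5}).
\]
By a union bound over pairs, the probability that two or more
coefficients in row $k$ have modulus greater than $R_k$ is at most
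$\bigl(N_k\P(|\xi|>R_k)\bigr)^2=O(k^{-6/5})$, which is summable. For
fixed $a>0$, the probabilities $\P(\max_j|\xi_{j,k}|^2>aN_k)$ are
summable too, by \eqref{e:series}. The first Borel--Cantelli lemma
shows that almost surely, for all large $k$, the sum defining $\rho_k$
has at most one nonzero term and
\[
\rho_k\leq\frac1{N_k}\max_j|\xi_{j,k}|^2\leq a.
\]
Taking $a=1,\frac12,\frac13,\ldots$, we get $\rho_k\to0$ almost surely,
and \eqref{e:reduction} applies.

\smallskip\noindent
\emph{Necessity.}
Suppose that the rows are pairwise independent and that
$\cM_{s_k}\to\meq$ almost surely. Then $\E|\xi|^2=1$ by (i). The events
$\{|\xi_{j,k}|^2>2N_k\}$, indexed by all pairs $(j,k)$, are pairwise
independent. Each of them forces $r_k>2$. Since $r_k\to1$ almost surely
and the rows are finite, almost surely only finitely many of them
occur. On the other hand, if the probabilities of pairwise independent
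events have infinite sum, then almost surely infinitely many of the
events occur \cite[Theorem~2.3.9]{Durrett}. Therefore
$\sum_kN_k\P(|\xi|^2>2N_k)<\infty$, and \eqref{e:series} gives
$\E|\xi|^{2+2/n}<\infty$.
\end{proof}

The assertions about $\widehat{\cM}_{s_k}$ are contained in
\eqref{e:reduction}, so Theorem~\ref{T:main} is proved. The same
reduction decides almost-sure convergence for every coupling.

\begin{Corollary}[Total-mass criterion]\label{C:total}
For any coupling of the rows, $\cM_{s_k}\to\meq$ almost surely if and
only if $r_k\to1$ almost surely.
\end{Corollary}

\begin{proof}
Necessity is clear. If $r_k\to1$ almost surely, then $\E|\xi|^2=1$, as
in the proof of (i). Proposition~\ref{P:truncated} with $f=1$ gives
$\rho_k=r_k-\cM_{t_k}(1)\to0$ almost surely, and \eqref{e:reduction}
applies.
\end{proof}

For example, if the rows are initial segments of one sequence of
independent copies of $\xi$ and $\E|\xi|^2=1$, then $r_k\to1$ by the
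strong law. After rescaling $\xi$, this recovers the result on nested
rows that is proved by a separate truncation in
\cite[Appendix~B]{BB}.

\appendix

\section{Concentration of a Hermitian norm}\label{S:norm}

We use the Efron--Stein inequality \cite{ES} in the following form. Let
$W,W_1,\ldots,W_N$ be bounded real functions of independent variables
$\eta_1,\ldots,\eta_N$, where $W_j$ does not depend on $\eta_j$. Then
\begin{equation}\label{e:ES}
\Var W\leq\sum_j\E(W-W_j)^2.
\end{equation}
We recall the standard proof \cite[Section~3.1]{BLM}. Let $\E_j$ denote
integration in $\eta_j$ alone. Then $W-\E W$ is the sum of the
orthogonal martingale increments
$\E(W-\E_jW\mid\eta_1,\ldots,\eta_j)$, so
$\Var W\leq\sum_j\E(W-\E_jW)^2$ by Jensen's inequality. Among functions
that do not depend on $\eta_j$, the closest to $W$ in $L^2$ is
$\E_jW$, and \eqref{e:ES} follows.

\begin{proof}[Proof of Lemma~\ref{L:norm}]
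Let $F=\|\eta\|_A$, and let $F_j$ be the same norm computed after
replacing $\eta_j$ by $0$. Since the diagonal entries of $A$ satisfy
$1\leq a_{jj}\leq2$,
\[
F\,|F-F_j|\leq|F^2-F_j^2|
=\bigl|2\operatorname{Re}\bigl(\overline{\eta_j}(A\eta)_j\bigr)
-a_{jj}|\eta_j|^2\bigr|
\leq2R\bigl(|(A\eta)_j|+|\eta_j|\bigr).
\]
Take Euclidean norms in the index $j$. The hypothesis $I\leq A\leq2I$
gives $\|A\eta\|+\|\eta\|\leq3\|\eta\|\leq3F$, so
\begin{equation}\label{e:gradient}
\sum_j(F-F_j)^2\leq(6R)^2.
\end{equation}
This also holds when $F=0$, because then $\eta=0$.

Set $Z=(F-\E F)/(6R)$ and $Z_j=(F_j-\E F)/(6R)$. By \eqref{e:gradient},
$\sum_j(Z-Z_j)^2\leq1$. In particular $|Z_j|\leq|Z|+1$, and the mean
value theorem gives
\[
|Z^m-Z_j^m|\leq m(|Z|+1)^{m-1}|Z-Z_j|.
\]
Applying \eqref{e:ES} with $W=Z^m$ and $W_j=Z_j^m$, we find
\[
\E Z^{2m}\leq(\E Z^m)^2+m^2\,\E(|Z|+1)^{2m-2}.
\]
For $m=1$ this reads $\E Z^2\leq1$. For $m\geq2$ we have $m\leq2m-2$,
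so the right-hand side is bounded in terms of $m$ and $\E Z^{2m-2}$
alone. By induction, $\E Z^{2m}$ is at most a constant depending only
on $m$.
\end{proof}

\end{document}
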